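\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Estimation of a noisy multifractal random walk]{Optimal estimation of the scaling function of a multifractal random walk observed with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal rate at which the scaling function $\zeta$ of a multifractal random walk can be estimated from one path sampled with additive Gaussian noise, in a mixed asymptotic setting. For $n$ observations on a fixed interval and a fixed noise level, the rate is $n^{-s/2+o(1)}$, where $s$ solves the KPZ-type equation $\zeta(s)=1-s$. It is slower than the rate $n^{-1/4}$ of diffusion models, and it is the same at all nontrivial orders, including those where the structure function is inconsistent or the moments are infinite. When the noise has size $n^{-\beta}$, there is a second regime in which the exponent of the rate is half the singularity spectrum at $\beta$. The generator of the cascade is only assumed to have exponential moments of all orders.
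\end{abstract}

\maketitle

\section{Introduction}

In turbulence and in finance, a signal $X$ is called multifractal when the moments of its increments obey
\[
\E\bigl[|X(t+l)-X(t)|^{2q}\bigr]=c(q)\,l^{\zeta(q)}
\]
at small scales $l$, with a nonlinear scaling function $\zeta$. The standard stationary models are the multifractal random walks (MRW) of Bacry and Muzy \cite{BM03}. They have the form $X(t)=B(M([0,t]))$, where $B$ is a Brownian motion and $M$ is an independent cascade measure. The first statistical task is to recover $\zeta$ from a single path.

The usual tool is the structure function, that is, the empirical version of the moments above. It has two defects. It recovers $\zeta(q)$ only for $q$ below a critical order. It also needs exact values of the small increments, whereas high frequency prices carry microstructure noise and velocity records carry instrumental noise. We therefore suppose that the data are
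\begin{equation}\label{eq:model}
Y_i=X(i/n)+n^{-\beta}\xi_i,\qquad 0\le i\le n^{1+\chi},
\end{equation}
where the $\xi_i$ are independent standard normal variables, independent of $X$. The number $\beta\ge0$ sets the noise level. The number $\chi\geq 0$ sets the observation horizon $n^\chi$, as in the mixed asymptotic setting of \cite{BGHM,Du10}. We ask for which $e$ the following holds.

\begin{property}[Estimation with exponent $e$]\label{pro:rate}
There is an estimator of $\zeta$, based on \eqref{eq:model}, whose error is at most $n^{-e+o(1)}$ in probability, locally uniformly in the order $q$ and in the unknown function $\zeta$.
\end{property}

This paper shows that the best exponent is $e=(\chi+\kappa)/2$, where
\begin{equation}\label{eq:kappaD}
\kappa=\max_{h\ge0}\;D(h)\,\min\Bigl\{1,\frac{1+2\beta}{1+2h}\Bigr\},
\qquad D(h)=\inf_q\,\bigl(1+2qh-\zeta(q)\bigr).
\end{equation}
Here $D$ is the singularity spectrum given by the Frisch--Parisi formula. For a fixed noise level, $\kappa$ is the solution $s$ of $\zeta(s)=1-s$.

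The formula has a simple reading. An interval of length $\ell\ge1/n$ on which $X$ moves by $\ell^h$ can be seen through the noise if $\ell^{2h}\ge n^{-2\beta}/(n\ell)$. There are about $\ell^{-D(h)}$ such intervals per unit of time. The maximum over $\ell$ and $h$ is $n^\kappa$, and this is the effective sample size per unit of time. Unless the noise is very small, the informative intervals cover a vanishing fraction of the path, and they are selected by their own size. The main difficulty is to remove the bias that this selection creates.

We now review earlier work. Without noise, the structure function was studied by Ossiander and Waymire \cite{OW00} and Bacry \emph{et al.} \cite{BGHM} for Mandelbrot cascades. Duvernet \cite{Du10} treated MRW's and asked for rates of convergence. Lude\~na and Soulier \cite{LS14} obtained polynomial rates below the critical order by comparing two consecutive scales, an idea that we also use. Moment estimators for the log-normal model are studied in \cite{BKM}.

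With noise, the optimal rate for a diffusion coefficient is $n^{-1/4}$ (Gloter and Jacod \cite{GJ01}). That theory does not apply here, because $M$ is singular. The closest work is that of Gloter and Hoffmann \cite{GH10}. They reconstruct a deterministic multifractal function in white noise, and their minimax rate is also a variational expression in the spectrum. Their target is the signal and not its scaling function. A count of the same type as \eqref{eq:kappaD} was proposed by Paladin and Vulpiani \cite{PV87} for the number of degrees of freedom of a turbulent flow. We know of no earlier rate, upper or lower, for the scaling function of an MRW observed with additive noise.

Section \ref{sec:results} contains the definitions and the results. The estimator is built and studied in Section \ref{sec:upper}, and the lower bound is proved in Section \ref{sec:lower}. Two technical lemmas are proved in the appendices.

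\section{Definitions and results}\label{sec:results}

\subsection{Construction of $M$ and $X$}

Fix an integral scale $T>0$. On the set of intervals $[a,a+l]$, with $a\in\R$ and $0<l\le T$, consider the measure
\[
\mu(da,dl)=da\otimes\bigl(l^{-2}1_{\{l<T\}}\,dl+T^{-1}\delta_T(dl)\bigr).
\]
Per unit of $a$, the intervals of length at least $l$ have measure $1/l$. Let $\psi$ be the Laplace exponent of an infinitely divisible law, with $\psi(1)=0$. Let $P$ be an independently scattered random measure on the set of intervals such that $\E[e^{zP(E)}]=e^{\psi(z)\mu(E)}$.

Let $\omega_l(t)$ be the $P$-mass of the intervals of length at least $l$ that contain $t$. This set has $\mu$-measure $1+\log(T/l)$. The measures $M_l(dt)=e^{\omega_l(t)}dt$ converge to a measure $M$ as $l\to0$, and $M$ is nondegenerate if and only if $\psi'(1^-)<1$ \cite{BM03,BJ14}. This is the construction of \cite{BM03}, with each point of the half-plane written as an interval. We set
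\[
X(t)=B\bigl(M([0,t])\bigr),\qquad \zeta(q)=q-\psi(q),
\]
where $B$ is a standard Brownian motion independent of $P$.

We use exact scale invariance in the form given by Barral and Jin \cite[Sections 1.3 and 1.5]{BJ14}. Let $|I|\le T$. Write $\cA(I)$ for the set of intervals that contain $I$, and $\cE(I)$ for the set of intervals with an endpoint in $I$. Then
\begin{equation}\label{eq:scaling}
M=e^{P(\cA(I))}M^I\ \text{ on } I,\qquad \mu(\cA(I))=\log(T/|I|),
\end{equation}
where $M^I$ is built like $M$ from the restriction of $P$ to $\cE(I)$. We have $\E[M^I(I)]=|I|$. Moreover, the law of $M^I/|I|$, carried to $[0,1]$ by the increasing affine map, does not depend on $I$. By Jensen's inequality,
\begin{equation}\label{eq:moment}
\E[M(I)^q]\le T^{\psi(q)}|I|^{\zeta(q)}\qquad(0\le q\le1,\ |I|\le T).
\end{equation}

\subsection{The class of generators}

Fix $c_0\in(0,1)$ and a finite nondecreasing function $\bar\psi$ on $[0,\infty)$. Let $\cP$ be the set of Laplace exponents of infinitely divisible laws such that
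\[
\psi(1)=0,\qquad \psi'(1)\le1-c_0,\qquad |\psi(q)|\le\bar\psi(|q|)\ \text{ for all } q\in\R .
\]
Every nondegenerate MRW whose exponent $\psi$ is finite on $\R$ belongs to such a class. This includes the log-normal and log-Poisson models.

For $\psi\in\cP$, the function
\[
\Pi_\psi(z)=2^{\psi(z)-z}=\E\bigl[e^{z\Omega_\psi}\bigr]
\]
is the Laplace transform of a random variable $\Omega_\psi$. It is entire, and it is bounded on each vertical strip uniformly in $\psi$. By Montel's theorem, $\cP$ is compact for locally uniform convergence, and each derivative of $\psi$ is bounded on compact subsets of $\R$, uniformly over $\cP$. We write $\PP_\psi$ for the probability under which the exponent is $\psi$. The numbers $T$, $\beta$ and $\chi$ are fixed throughout.

\subsection{The exponent $\kappa$ and its regimes}

The function $q+\zeta(q)$ increases on $[0,1]$, vanishes at $0$ and is at least $1$ at $q=1/2$. We can therefore define $s\in(0,1/2]$, $\kappa$ and $r_n$ by
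\begin{equation}\label{eq:kappa}
\zeta(s)=1-s,\qquad \kappa=\min_{0\le q\le s}\bigl(1+2\beta q-\zeta(q)\bigr),\qquad r_n(\psi)=n^{-(\chi+\kappa)/2}.
\end{equation}
Both $s$ and $\kappa$ are continuous functions of $\psi$, and $s<1/2$ unless $\psi=0$. With $h_q=\zeta'(q)/2$, we have $D(h_q)=1+q\zeta'(q)-\zeta(q)$, and there are three regimes:
\begin{equation}\label{eq:regimes}
\kappa=\begin{cases}
(1+2\beta)s=\dfrac{1+2\beta}{1+2h_s}\,D(h_s)&\text{if }\beta\le h_s,\\[2mm]
D(\beta)&\text{if }h_s\le\beta\le h_0,\\[1mm]
1=D(h_0)&\text{if }\beta\ge h_0.
\end{cases}
\end{equation}
This agrees with \eqref{eq:kappaD}. Indeed, if $\lambda$ denotes the minimum in \eqref{eq:kappaD} and $0\le q\le s$, then
\[
\lambda D(h)\le\lambda(1-q-\zeta(q))+q\lambda(1+2h)\le1+2\beta q-\zeta(q),
\]
and \eqref{eq:regimes} shows that equality is reached.

\subsection{Statement of the main results}

\begin{theorem}[Estimation of the scaling function]\label{thm:upper}
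There are estimators $\hat\psi_n$, based on the observations \eqref{eq:model} and with values in $\cP$, such that for all $\epsilon>0$ and $Q>0$,
\[
\sup_{\psi\in\cP}\ \PP_\psi\Bigl[\max_{|q|\le Q}|\hat\psi_n(q)-\psi(q)|>n^\epsilon r_n(\psi)\Bigr]\to0\quad\text{as}\quad n\to+\infty .
\]
\end{theorem}

\begin{theorem}[Optimality of the rate]\label{thm:lower}
Let $\psi\in\cP$, $\psi\ne0$. Set $\delta_n=r_n(\psi)(\log n)^{-3}$ and
\[
\psi_n(q)=\psi\bigl((1+\delta_n)q\bigr)-q\,\psi(1+\delta_n).
\]
The total variation distance between the laws of the observations under $\PP_\psi$ and $\PP_{\psi_n}$ tends to $0$. Consequently, for every $q\notin\{0,1\}$ there is $c>0$ such that all estimators $\hat\psi_n(q)$ satisfy
\[
\liminf_{n\to+\infty}\ \max_{\varphi\in\{\psi,\psi_n\}}\PP_\varphi\bigl[|\hat\psi_n(q)-\varphi(q)|\ge c\,\delta_n\bigr]\ge\frac12 .
\]
\end{theorem}

The class $\cP$ can be chosen to contain $\psi_n$ for large $n$. The two theorems then show that $(\chi+\kappa)/2$ is the best exponent in Property \ref{pro:rate}. The lower bound only uses a one-parameter family, so a parametric model containing this family does not improve the exponent. The main example is the following.

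\begin{corollary}[The log-normal MRW]
Let $\psi(q)=\sigma^2q(q-1)/2$ with $0<\sigma^2<2$, and let $\beta=\chi=0$. The local minimax rate for the intermittency coefficient $\sigma^2$ is $n^{-s/2+o(1)}$, where
\[
s=\frac{4+\sigma^2-\sqrt{16+\sigma^4}}{2\sigma^2}<\frac12 .
\]
\end{corollary}

\begin{proof}
We have $\sigma^2=\psi(2)$, and $\psi_n$ is log-normal with coefficient $(1+\delta_n)^2\sigma^2$. The value of $s$ follows from \eqref{eq:kappa}.
\end{proof}

\begin{remark}
In the KPZ formula of Rhodes and Vargas \cite{RV11}, a set of dimension $s$ with respect to $M$ has Euclidean dimension $\zeta(s)$. The equation for $s$ says that these two dimensions add up to $1$.
\end{remark}

\begin{remark}
For $\beta=0$, the finest scale at which a typical interval is visible gives a sample size $n^{1/(1+2h_0)}$ per unit of time. This is polynomially smaller than $n^s$ when $\psi\ne0$. The estimator below works at a finer scale, where almost all the local averages of the data consist essentially of noise.
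\end{remark}

\begin{remark}
The two bounds match up to a factor $n^{o(1)}$, which we do not determine. We use that the noise is Gaussian with known variance. We also use that $\psi$ is finite on $\R$, which excludes the log-stable models.
\end{remark}

We write $u\lesssim v$ if $u\le Cv$, where $C$ may depend on the fixed parameters but not on $n$ or on $\psi\in\cP$. The symbol $\asymp$ denotes a two-sided bound of this kind. ``With high probability'' means with probability tending to $1$, uniformly over the exponents $\psi$ under consideration.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\subsection{Outline of the proof}

We compare local averages of the data at two scales. By scale invariance, their logarithmic sizes differ in law by an independent copy of $\Omega_\psi$. This gives an estimating equation for every test function, and Proposition \ref{prop:var} bounds its variance.

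The powers $|c|^{2q}$ would give $\Pi_\psi(q)$ directly. They must however be cut off to the visible range, and the resulting bias is much larger than $r_n$. The key point is that, when two candidate exponents are compared, this bias is a small multiple of the \emph{difference} of their transforms $\Pi$ on a complex disc. Since the difference is entire, the bias can be absorbed. The same fact carries the estimate from a short interval of orders to all orders.

We need two lemmas, which are proved in the appendices.

\begin{lemma}\label{lem:basic}
The following hold uniformly in $\psi\in\cP$.

{\bf (i)} Let $Z$ be a L\'evy process with exponent $\psi$, and let $Z^*=\sup_{t\le t_0}|Z_t|$ with $t_0\le1$. For fixed $z\ge0$, $\E[(Z^*)^2e^{zZ^*}]\lesssim t_0$. In particular $\E[e^{zZ^*}]\lesssim1$.

{\bf (ii)} There is $C$ such that $\PP[\sup_{[0,t]}|\omega_l|>x]\lesssim(1+t/l)(T/l)^Ce^{-x}$ for $l\le T$.

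{\bf (iii)} There is $c>0$ such that $\E|M(J)-M_l(J)|\lesssim(1+|J|)\,l^c$ for all intervals $J$ and all $l\le T$.

{\bf (iv)} For each fixed interval $J$, the laws of $1/M(J)$ are tight.
\end{lemma}

\begin{lemma}\label{lem:entire}
Let $\cI\subset[0,1]$ be an interval of positive length, $R_1\ge1$ and $\varsigma\in(0,1)$. Uniformly over the functions $g=\Pi_\varphi-\Pi_\psi$ with $\varphi,\psi\in\cP$,
\[
\max_{|z|\le R_1}|g(z)|\lesssim\|g\|_{L^2(\cI)}^{1-\varsigma}.
\]
\end{lemma}

\subsection{Local averages at two scales}

Let $m\ge1$ be an integer such that $\ell=m/n$ is small, and let $K=\lfloor n^{1+\chi}/(4m)\rfloor$. For $0\le k<K$ and $i\in\{1,2\}$, set $I_k=[4k\ell,4(k+1)\ell]$ and
\[
C_k^{(i)}=\frac1m\sum_{j=0}^{m-1}\bigl(Y_{4km+i(j+m)}-Y_{4km+ij}\bigr)=c_k^{(i)}+e_k^{(i)},
\]
where $c_k^{(i)}$ comes from $X$ and $e_k^{(i)}$ from the noise. These are pre-averaged increments in the sense of \cite{JLMPV}. For $i=2$ we use every second observation, so that the two averages are exact dilations of each other.

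The variable $e_k^{(i)}$ is centered normal with variance $v=2n^{-2\beta}/m$. Given $M$, the pairs $(C_k^{(1)},C_k^{(2)})$ are independent, and $c_k^{(i)}$ is centered normal with variance
\[
V_k^{(i)}=\int\Delta_m\Bigl(\frac{n(t-4k\ell)}{i}\Bigr)^2M(dt),\qquad
\Delta_m(x)=\frac{\#\{0\le j<m:\ j<x\le j+m\}}m .
\]
We have $V_k^{(i)}\le M(I_k)$. Also, $4V_k^{(2)}$ is at least the mass of the second quarter of $I_k$.

By \eqref{eq:scaling}, $V_k^{(i)}=e^{P(\cA(I_k))}U_k^{(i)}$, where $U_k^{(i)}$ is the same integral against $M^{I_k}$. The integrand of $U_k^{(1)}$ is supported by the left half of $I_k$. Comparing \eqref{eq:scaling} for $I_k$ and for this half, we get
\begin{equation}\label{eq:twoscale}
U_k^{(1)}\stackrel d=e^{\Omega_\psi}U_k^{(2)},\qquad\text{with $\Omega_\psi$ independent of $U_k^{(2)}$.}
\end{equation}
We write $\cT_\psi F(y)=\E[F(y+\Omega_\psi)]$.

The first proposition is a uniform version, for local averages and small orders, of an estimate of \cite{Du10}.

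\begin{prop}\label{prop:sf}
For $q\in[0,1]$, $\E|c_k^{(i)}|^{2q}\lesssim\ell^{\zeta(q)}$. For $q\in(0,1/2]$ and $\epsilon>0$, if $\ell\to0$ then with high probability
\[
\sum_{k<K}|c_k^{(2)}|^{2q}\ge K\ell^{\zeta(q)+\epsilon}.
\]
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:moment}. For the second, let $r=1/\log(1/\ell)$. Let $\cA_k$ be the set of elements of $\cA(I_k)$ of length less than $r$, and put $H_k=e^{qP(\cA_k)}$. Then $\E[H_k]\asymp(r/\ell)^{\psi(q)}\ge\ell^{-\psi(q)}$, because $\psi(q)\le0$.

By convexity,
\[
0\le\psi(2q)-2\psi(q)\le2q\psi'(2q)-\psi(2q)\le\psi'(1)\le1-c_0 .
\]
Moreover $\mu(\cA_k\cap\cA_{k'})\le\log^+\bigl(r/(4\ell(|k-k'|+1))\bigr)$. Hence
\[
\frac{\Var\sum_kH_k}{(\E\sum_kH_k)^2}\lesssim\frac1K\sum_{1\le j\le r/\ell}\Bigl(\frac r{j\ell}\Bigr)^{1-c_0}\lesssim\frac r{K\ell}\to0 .
\]

Next, $|c_k^{(2)}|^{2q}=H_kH_k'$, where $H'_k$ is independent of $H_k$. The variable $H_k'$ is the $q$-th power of the product of $e^{P(\cA(I_k)\setminus\cA_k)}$, of $U_k^{(2)}$ and of a squared standard normal variable. We have $\mu(\cA(I_k)\setminus\cA_k)\le1+\log(T/r)$. By Lemma \ref{lem:basic}(iv) and the scaling of $M^I$, which equals $M$ when $|I|=T$, the laws of $\ell/U_k^{(2)}$ are tight. It follows that $\PP[H_k'<\ell^{q+\epsilon/2}]\to0$.

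The indices $k$ for which this event occurs thus contribute $o(\E\sum_kH_k)$ to the expectation of $\sum_kH_k$. With high probability the other indices contribute at least $\frac12\E\sum_kH_k$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:var}
Let $q\in(0,1]$ and $\theta>0$. Let $F$ be a $C^1$ function such that $|F(y)|+|F'(y)|\le\min(1,e^{qy})$, and set
\[
D_k=F\bigl(\log(V_k^{(1)}/\theta)\bigr)-\cT_\psi F\bigl(\log(V_k^{(2)}/\theta)\bigr).
\]
Then, uniformly in $F$ and $\theta$,
\[
\E\Bigl[\Bigl(\sum_{k<K}D_k\Bigr)^2\Bigr]\lesssim K\ell^{\zeta(q)}\theta^{-q}\log(1/\ell).
\]
\end{prop}

\begin{proof}
Up to a constant, $\cT_\psi F$ satisfies the same bound as $F$. Hence $\E[D_k^2]\lesssim\ell^{\zeta(q)}\theta^{-q}$ by \eqref{eq:moment}. This takes care of the terms with $|k-k'|\le1$.

Let $k'=k+j$ with $j\ge2$. Let $\cC$ be the set of intervals that have their left endpoint in $I_k$ and meet $I_{k'}$. Then $\mu(\cC)\le1/(j-1)$, and $\cC$ is empty if $4\ell(j-1)>T$. Let $P'$ be obtained from $P$ by resampling it on $\cC$, and mark with a prime the quantities computed from $P'$.

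The variables $D_{k'}$ and $P'(\cA(I_k))$ are determined by $P$ on $\cC$ and on the complement of $\cE(I_k)$. The restriction of $P'$ to $\cE(I_k)$ is independent of these data. By \eqref{eq:twoscale}, $D_k'$ has conditional mean zero given them, so that $\E[D_k'D_{k'}]=0$. Since $(P,P')$ is exchangeable,
\begin{equation}\label{eq:exch}
\E[D_kD_{k'}]=\tfrac12\,\E\bigl[(D_k-D_k')(D_{k'}-D_{k'}')\bigr].
\end{equation}

On $I_k\cup I_{k'}$ we have $M=e^{Z(t)}M^\circ$ and $M'=e^{Z'(t)}M^\circ$. Here $Z(t)$ is the $P$-mass of the elements of $\cC$ that contain $t$, and $M^\circ$ is built without $\cC$, so it is independent of $(Z,Z')$. On each of the two intervals, $Z$ is a L\'evy process run monotonically for a time at most $\mu(\cC)$. Thus $\Xi=\sup|Z|+\sup|Z'|$ satisfies $\E[\Xi^2e^\Xi]\lesssim\mu(\cC)$, by Lemma \ref{lem:basic}(i). The same lemma and the inequality $M\ge e^{-\Xi}M^\circ$ give $\E[M^\circ(I_{k'})^q]\lesssim\ell^{\zeta(q)}$.

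By the mean value theorem,
\[
|D_k-D_k'|\lesssim\Xi,\qquad |D_{k'}-D'_{k'}|\lesssim\Xi\,e^{\Xi}\bigl(M^\circ(I_{k'})/\theta\bigr)^q .
\]
So \eqref{eq:exch} gives $|\E[D_kD_{k'}]|\lesssim\mu(\cC)\ell^{\zeta(q)}\theta^{-q}$. It remains to sum over $k$ and over $j\le1+T/(4\ell)$.
\end{proof}

\subsection{A local estimator}

The core of Theorem \ref{thm:upper} is the following statement.

\begin{prop}\label{prop:local}
Let $\psi_0\in\cP$, $\epsilon>0$ and $Q>0$. There are a neighborhood $\cU$ of $\psi_0$ in $\cP$ and a $\cP$-valued estimator $\hat\psi$ such that, with high probability for $\psi\in\cU$,
\[
\max_{|q|\le Q}|\hat\psi(q)-\psi(q)|\le n^{2\epsilon}r_n(\psi_0).
\]
\end{prop}

\subsubsection{Choice of the parameters}

Let $\zeta_0(q)=q-\psi_0(q)$. By \eqref{eq:regimes} we can choose $q_0\in(0,1/2]$ and $\lambda\in(0,1)$ such that, with $\alpha=\zeta_0'(q_0)$ and $d=1+q_0\alpha-\zeta_0(q_0)\in(0,1]$,
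\[
\lambda(1+\alpha)<1+2\beta,\qquad\lambda d>\kappa(\psi_0)-\epsilon .
\]
We set
\[
m=\lfloor n^{1-\lambda}\rfloor,\qquad L=\log(1/\ell),\qquad\theta=\ell^\alpha,\qquad N=K\ell^{1-d}\asymp n^{\chi+\lambda d}.
\]
Since $v/\theta\asymp n^{\lambda(1+\alpha)-1-2\beta}$, there are $\gamma\in(0,1)$ and $A>0$ such that, for large $n$,
\begin{equation}\label{eq:snr}
vL^2/\theta\le e^{-\gamma L},\qquad1\le N\le K\le e^{AL}.
\end{equation}
Fix an integer $R\ge2A/\gamma$, and a number $B_0\ge1$ that bounds $\psi''/2$ on $[0,1]$ for all $\psi\in\cP$. For $a>0$, put
\[
u=\frac a{64B_0},\qquad\tau=\frac{ua}8,\qquad\Lambda=e^{5RaL},\qquad\cI=[q_0,q_0+u].
\]
We fix $a$ so small that
\begin{equation}\label{eq:small}
u<q_0/2,\qquad5Ra+4\tau\le\min(\gamma/2,\epsilon).
\end{equation}
Finally, $\cU=\{\psi\in\cP:\max_{[0,1]}|\psi-\psi_0|<\tau/8\}$. From now on $\psi\in\cU$ and $q\in\cI$, and the bounds are uniform in both.

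\subsubsection{The test functions}

Let $\xi$ be a standard normal variable, and define
\[
\Phi(x)=\PP\bigl[|x+a\sqrt L\,\xi|\le aL\bigr],\qquad
\Phi^*(z)=\int e^{-zx}\Phi(x)\,dx=\frac{2\sinh(aLz)}z\,e^{a^2Lz^2/2}.
\]
For an entire function $g$ that is bounded on vertical strips, set
\begin{equation}\label{eq:f}
f_{g,q}(x)=\frac1{2\pi i}\int_{\Re z=p}g(z)\,e^{zx}\,\Phi^*(z-q)\,dz .
\end{equation}
The integral does not depend on $p$. We have $f_{1,q}(x)=e^{qx}\Phi(x)$ and $f_{\Pi_\varphi,q}=\cT_\varphi f_{1,q}$. Define
\[
\|g\|_*=\sup_{0\le p\le2R}\int|g(p+iy)|\,(1+|y|)^{2R}e^{-a^2Ly^2/2}\,dy .
\]
This is bounded for $g=1$ and for $g=\Pi_\varphi$, $\varphi\in\cP$. For real $x$ and $y$ we have $|\Phi^*(x+iy)|\le2aL\,e^{|x|aL+a^2L(x^2-y^2)/2}$. Since $Ra\le1$, this gives
\begin{equation}\label{eq:fbound}
|f_{g,q}^{(j)}(x)|\lesssim\|g\|_*\,\Lambda\,e^{px}\qquad(0\le p\le2R,\ 0\le j\le2R).
\end{equation}

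Now take $p=q+u$ in \eqref{eq:f} and split the hyperbolic sine into two exponentials. Move the term with $e^{aL(z-q)}$ to the line $\Re z=q-u$. It crosses a simple pole at $z=q$. On the two lines we have a factor $e^{-uaL+a^2u^2L/2}\le e^{-4\tau L}$, so that
\begin{equation}\label{eq:residue}
|f_{g,q}(x)-g(q)e^{qx}|\lesssim\|g\|_*\,e^{-4\tau L}\bigl(e^{(q-u)x}+e^{(q+u)x}\bigr).
\end{equation}

\subsubsection{Correction of the noise}

Let $F_{g,q}(c)=f_{g,q}(\log(c^2/\theta))$, with $F_{g,q}(0)=0$, and let
\[
W(c)=\min\bigl\{1,\ (c^2/\theta)^{q_0},\ (c^2/\theta)^R\bigr\}.
\]
The $j$-th derivative of $F_{g,q}$ is $c^{-j}$ times a fixed linear combination of derivatives of $f_{g,q}$ of order at most $j$. We apply \eqref{eq:fbound} with $p-j/2\in\{0,q_0,R\}$. It shows that $F_{g,q}$ is of class $C^{2R}$ on $\R$ and that
\begin{equation}\label{eq:Fbound}
|F_{g,q}^{(j)}(c)|\lesssim\|g\|_*\,\Lambda\,\theta^{-j/2}\,W(c)\qquad(0\le j\le2R).
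\end{equation}
The function $W$ increases with $|c|$, so that
\begin{equation}\label{eq:W}
W(|c|+|e|)\lesssim(c^2/\theta)^{q_0}+(e^2/\theta)^R .
\end{equation}

We correct for the noise by a truncated inverse of the heat semigroup, a classical device for measurement errors \cite{St89}:
\[
\widetilde F_{g,q}=\sum_{j<R}\frac{(-v/2)^j}{j!}\,F_{g,q}^{(2j)}.
\]
The derivative in $v$ of $\E[\widetilde F_{g,q}(c+\sqrt v\,\xi)]$ telescopes to a single term, which involves $F_{g,q}^{(2R)}$. With \eqref{eq:snr}, \eqref{eq:small} and \eqref{eq:Fbound}, we get
\begin{equation}\label{eq:bias}
\bigl|\E[\widetilde F_{g,q}(c+\sqrt v\,\xi)]-F_{g,q}(c)\bigr|\le v^R\|F_{g,q}^{(2R)}\|_\infty\lesssim\|g\|_*\Lambda e^{-\gamma RL}\lesssim\|g\|_*/K .
\end{equation}
By \eqref{eq:Fbound} we also have
\begin{equation}\label{eq:tilde}
|\widetilde F_{g,q}|\lesssim\|g\|_*\Lambda W,\qquad|\widetilde F_{g,q}-F_{g,q}|\lesssim\|g\|_*\Lambda e^{-\gamma L}W .
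\end{equation}

\subsubsection{Definition of the estimator}

For $\varphi\in\cP$, set
\[
\Psi_\varphi(q)=\sum_{k<K}\Bigl(\widetilde F_{1,q}(C_k^{(1)})-\widetilde F_{\Pi_\varphi,q}(C_k^{(2)})\Bigr).
\]
The contrast $\|\Psi_\varphi\|_{L^2(\cI)}$ is continuous in $\varphi$ and $\cP$ is compact. We let $\hat\psi$ be a measurable minimizer.

\subsection{Proof of Proposition \ref{prop:local}}

\subsubsection{First step: the structure function}

Let $S(p)=\sum_k(|c_k^{(2)}|^2/\theta)^p$. For $p\in[0,1]$, Taylor's formula gives
\[
\zeta(p)-\alpha p\ge1-d-B_0(p-q_0)^2-\tau/8 .
\]
So by Proposition \ref{prop:sf}, for $i=1,2$,
\begin{equation}\label{eq:ES}
K\,\E\bigl[(|c_k^{(i)}|^2/\theta)^p\bigr]\lesssim K\ell^{\zeta(p)}\theta^{-p}\le Ne^{(B_0(p-q_0)^2+\tau/8)L}.
\end{equation}
Note that $B_0u^2=\tau/8$. By Markov's inequality and Proposition \ref{prop:sf}, with high probability,
\[
S(q_0-u)\le Ne^{3\tau L/8},\qquad S(q_0+2u)\le Ne^{3\tau L/4},\qquad S(q_0)\ge Ne^{-\tau L/4}.
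\]
Since $\log S$ is convex, these three bounds imply
\begin{equation}\label{eq:S}
S\le Ne^{\tau L}\ \text{ on }[q_0-u,q_0+2u],\qquad S\ge Ne^{-\tau L}\ \text{ on }\cI .
\end{equation}

\subsubsection{Second step: the contrast at the true value}

Given $M$, the terms of $\Psi_\psi(q)$ are independent. By \eqref{eq:tilde}, the inequality $W^2\le W$, \eqref{eq:W} and \eqref{eq:ES},
\[
\E\bigl[\Var(\Psi_\psi(q)\mid M)\bigr]\lesssim\Lambda^2\bigl(Ne^{\tau L/8}+Ke^{-\gamma RL}\bigr)\lesssim\Lambda^2Ne^{\tau L/8}.
\]
By \eqref{eq:bias}, $\E[\Psi_\psi(q)\mid M]=\sum_kD_k+O(1)$, where the $D_k$ are those of Proposition \ref{prop:var} for the function
\[
F(y)=\E\bigl[f_{1,q}(y+\log\xi^2)\bigr].
\]
By \eqref{eq:fbound}, $|F(y)|+|F'(y)|\lesssim\Lambda\min(1,e^{q_0y})$. Proposition \ref{prop:var} and \eqref{eq:ES} then give $\E[\Psi_\psi(q)^2]\lesssim\Lambda^2LNe^{\tau L/8}$. We integrate over $q\in\cI$ and conclude that, with high probability,
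\begin{equation}\label{eq:Psi}
\|\Psi_\psi\|_{L^2(\cI)}\le\Lambda e^{\tau L}\sqrt N .
\end{equation}

\subsubsection{Third step: comparison of two exponents}

With high probability, $|e_k^{(2)}|\le L\sqrt v$ for all $k$. We work on the event where this holds together with \eqref{eq:S} and \eqref{eq:Psi}. The rest of the argument is deterministic.

Let $g=\Pi_{\hat\psi}-\Pi_\psi$. By linearity,
\[
\Psi_\psi(q)-\Psi_{\hat\psi}(q)=\sum_k\widetilde F_{g,q}(C_k^{(2)}).
\]
We use \eqref{eq:tilde}, then \eqref{eq:Fbound} with $j=1$, then \eqref{eq:W}. This gives
\begin{align*}
\sum_k\bigl|\widetilde F_{g,q}(C_k^{(2)})-F_{g,q}(c_k^{(2)})\bigr|
&\lesssim\|g\|_*\Lambda e^{-\gamma L/2}\bigl(S(q_0)+Ke^{-\gamma RL}\bigr)\\
&\lesssim\|g\|_*Ne^{-3\tau L},
\end{align*}
where the last bound comes from \eqref{eq:small} and \eqref{eq:S}. By \eqref{eq:residue} and \eqref{eq:S},
\[
\Bigl|\sum_kF_{g,q}(c_k^{(2)})-g(q)S(q)\Bigr|\lesssim\|g\|_*Ne^{-3\tau L}.
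\]
Since $\hat\psi$ minimizes the contrast, $\|\Psi_\psi-\Psi_{\hat\psi}\|_{L^2(\cI)}\le2\|\Psi_\psi\|_{L^2(\cI)}$. Set $G=\|g\|_{L^2(\cI)}$. The lower bound in \eqref{eq:S} and \eqref{eq:Psi} now yield
\begin{equation}\label{eq:key}
G\le2\Lambda e^{2\tau L}N^{-1/2}+Ce^{-2\tau L}\|g\|_* .
\end{equation}

\subsubsection{Fourth step: absorption of the bias}

The function $g$ is bounded on the strip $0\le\Re z\le2R$. The Gaussian weight in $\|g\|_*$ therefore shows that
\[
\|g\|_*\lesssim\max_{|z|\le R_1}|g(z)|+e^{-AL}
\]
for a large constant $R_1\ge Q$. Take $\varsigma\le\tau/A$ in Lemma \ref{lem:entire}. If $G\ge e^{-AL}$, then
\[
\|g\|_*\lesssim G^{1-\varsigma}+e^{-AL}\lesssim e^{\tau L}G,
\]
and the last term of \eqref{eq:key} is at most $G/2$ for large $n$. If $G<e^{-AL}$, then $G\le N^{-1/2}$ by \eqref{eq:snr}. In both cases,
\[
G\le4\Lambda e^{2\tau L}N^{-1/2}\lesssim n^{3\epsilon/2}r_n(\psi_0).
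\]

We apply Lemma \ref{lem:entire} once more, with $\varsigma$ small enough. It gives $\max_{|q|\le Q}|g(q)|=o(n^{2\epsilon}r_n(\psi_0))$. The functions $\Pi_\varphi$, $\varphi\in\cP$, are uniformly bounded below on $[-Q,Q]$. So the same bound holds for $\hat\psi-\psi$, and Proposition \ref{prop:local} is proved.

\subsection{Adaptation}

We first build a consistent pilot estimator from the ordinary structure function at a coarse scale. Take $m=\lfloor ne^{-\sqrt{\log n}}\rfloor$ and
\[
\tilde\zeta(q)=\frac1{\log\ell}\,\log\Bigl(\frac1K\sum_{k<K}|C_k^{(2)}|^{2q}\Bigr).
\]
For $0<q\le1/2$ we have $\bigl||C_k^{(2)}|^{2q}-|c_k^{(2)}|^{2q}\bigr|\le|e_k^{(2)}|^{2q}$, and $v$ is smaller than every power of $\ell$ for large $n$. By Proposition \ref{prop:sf}, $\tilde\zeta(q)\to\zeta(q)$ in probability, uniformly over $\cP$.

Define $\rho(\varphi,\psi)=\int_0^{1/2}\min(1,|\varphi-\psi|)\,dq$. By analyticity and compactness, $\rho$ is a metric that gives the topology of $\cP$. Let $\tilde\psi\in\cP$ minimize the $\rho$-distance to $q\mapsto q-\tilde\zeta(q)$. By Fubini's theorem, $\rho(\tilde\psi,\psi)\to0$ in probability, uniformly over $\cP$.

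Fix $\epsilon$ and $Q$. Cover $\cP$ by finitely many open neighborhoods given by Proposition \ref{prop:local}, shrunk so that $\kappa$ varies by less than $\epsilon$ on each. Let $\rho_0$ be a Lebesgue number of this cover. Select a neighborhood that contains the ball of center $\tilde\psi$ and radius $\rho_0$, and use the corresponding estimator.

With high probability, the selected neighborhood contains $\psi$. With high probability also, each of the finitely many estimators whose neighborhood contains $\psi$ satisfies the bound of Proposition \ref{prop:local}. The error is then at most $n^{3\epsilon}r_n(\psi)$ on $[-Q,Q]$. Since this is uniform over $\cP$, a diagonal choice $\epsilon=1/j$, $Q=j$, with $j\to\infty$ slowly, ends the proof of Theorem \ref{thm:upper}.

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We build the two models from the same noise. Given the cascade, the data are Gaussian, and we bound the number of eigenvalues of their covariance that exceed the noise level.

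For a measure $\nu$, let $\Gamma_\nu$ be the matrix with entries $\nu([0,\min(i,j)/n])$, $0\le i,j\le n^{1+\chi}$. Let $\Sigma_\nu=\Gamma_\nu+n^{-2\beta}\mathrm{Id}$. Given $M$, the data have the law $\mathcal N(0,\Sigma_M)$. We use the bound
\begin{equation}\label{eq:TV}
d_{TV}\bigl(\mathcal N(0,\Sigma),\mathcal N(0,\Sigma')\bigr)\lesssim\|\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}\|_{HS},
\end{equation}
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. It follows from Pinsker's inequality when the right-hand side is at most $1/2$, and it is trivial otherwise.

\subsection{First step: coupling}

The noise $P'=(1+\delta_n)P-\psi(1+\delta_n)\mu$ has exponent $\psi_n$. Let $M'$ be its cascade. For large $n$, the $\psi_n$ lie in a fixed class of the same form as $\cP$, so Lemma \ref{lem:basic} applies to them.

Let $l=n^{-A}$, with $A$ a large constant. By Lemma \ref{lem:basic}(iii), $\E\|\Gamma_M-\Gamma_{M_l}\|_{HS}=o(n^{-2\beta})$, and the same holds for $M'$. By \eqref{eq:TV}, we may replace $M$ and $M'$ by $M_l$ and $M'_l$ at a cost $o(1)$ in total variation.

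We have
\[
\log\frac{dM'_l}{dM_l}=\delta_n\omega_l-\psi(1+\delta_n)\bigl(1+\log(T/l)\bigr),
\]
and $\psi(1+\delta_n)=O(\delta_n)$. By Lemma \ref{lem:basic}(ii), with high probability the density $dM_l'/dM_l$ lies between $1-\eta$ and $1+\eta$ on $[0,n^\chi]$, where $\eta=C\delta_n\log n$. The map $\nu\mapsto\Gamma_\nu$ is linear and sends positive measures to nonnegative matrices. On this event, therefore,
\[
-\eta\,\Gamma_{M_l}\le\Gamma_{M_l'}-\Gamma_{M_l}\le\eta\,\Gamma_{M_l}.
\]
If $-U\le V\le U$ are symmetric matrices, then $\tr U^2-\tr V^2=\tr\bigl((U-V)(U+V)\bigr)\ge0$. So by \eqref{eq:TV}, the conditional laws of the data are at distance at most $C\eta\sqrt{\mathcal D}$, where
\[
\mathcal D=\sum_i\Bigl(\frac{\gamma_i}{\gamma_i+n^{-2\beta}}\Bigr)^2
\]
and the $\gamma_i$ are the eigenvalues of $\Gamma_{M_l}$. The distance between the two laws of the data is thus at most
\begin{equation}\label{eq:dist}
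C\delta_n\log n\,\sqrt{\E[\mathcal D]}+o(1).
\end{equation}

\subsection{Second step: the effective dimension}

We show that
\begin{equation}\label{eq:dim}
\E[\mathcal D]\lesssim n^{\chi+\kappa}(\log n)^2 .
\end{equation}
Let $q\in[0,s]$ attain the minimum in \eqref{eq:kappa}. If $q=0$, then $\kappa=1$ and \eqref{eq:dim} is trivial. Otherwise we use $\mathcal D\le n^{2\beta q}\tr(\Gamma_{M_l}^q)$.

Let $X_l(t)=B(M_l([0,t]))$, and let $I_{j,k}=[2k2^j/n,(2k+1)2^j/n]$. The binary expansion of $i$ gives $X_l(i/n)=\sum_jX_i^j$. Here $X_i^j$ is the increment of $X_l$ over $I_{j,k}$ if $(2k+1)2^j\le i<(2k+2)2^j$, and $X_i^j=0$ if there is no such $k$. There are $J\lesssim\log n$ levels $j$.

Given $M_l$, the vector $X^j$ is constant on disjoint blocks of at most $2^j$ indices, with independent values. So the nonzero eigenvalues of its covariance $\Gamma^j$ are bounded by the numbers $2^jM_l(I_{j,k})$. By the Cauchy--Schwarz inequality, $\Gamma_{M_l}\le J\sum_j\Gamma^j$.

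For $0<q\le1$, the map $U\mapsto\tr U^q$ is increasing and subadditive on nonnegative matrices (Rotfel'd's inequality, see \cite[Chapter IV]{Bh97}). Hence
\[
\mathcal D\le J\sum_j\sum_k\bigl(n^{2\beta}2^jM_l(I_{j,k})\bigr)^q .
\]
By Lemma \ref{lem:basic}(iii), replacing $M_l$ by $M$ changes the expectation of the right-hand side by $O(1)$, if $A$ is large enough.

Level $j$ has at most $n^\chi/\ell$ intervals, of length $\ell=2^j/n\ge1/n$. If $\ell\le T$, then by \eqref{eq:moment} their expected contribution is at most a constant times
\[
n^{\chi+(1+2\beta)q}\,\ell^{\,q+\zeta(q)-1}\le n^{\chi+1+2\beta q-\zeta(q)}=n^{\chi+\kappa},
\]
because $q+\zeta(q)\le1$. If $\ell>T$, we use $\E[M(I)^q]\le|I|^q$ and $q\le1/2$. The contribution is then at most $n^{\chi+(1+2\beta)q}\ell^{2q-1}\lesssim n^{\chi+\kappa}$. Summing over $j$ proves \eqref{eq:dim}.

By \eqref{eq:dist}, \eqref{eq:dim} and the choice of $\delta_n$, the total variation distance tends to $0$. Finally,
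\[
\psi_n(q)-\psi(q)=\delta_n\,q\bigl(\psi'(q)-\psi'(1)\bigr)+O(\delta_n^2).
\]
Since $\psi\ne0$, it is strictly convex, and the coefficient of $\delta_n$ is nonzero for $q\notin\{0,1\}$. For small $c$, the events $\{|\hat\psi_n(q)-\psi(q)|<c\delta_n\}$ and $\{|\hat\psi_n(q)-\psi_n(q)|<c\delta_n\}$ are then disjoint. The sum of their probabilities, under $\PP_\psi$ and $\PP_{\psi_n}$ respectively, is at most $1+o(1)$. This proves the theorem.

\appendix

\section{Proof of Lemma \ref{lem:basic}}

{\bf (i)} For fixed real $y$, the martingale $e^{yZ_t-t\psi(y)}$ has variance $O(t_0)$ at time $t_0$. By Doob's inequality, $\E[\sup_{t\le t_0}(e^{yZ_t}-1)^2]\lesssim t_0$. We apply this with $y=\pm(z+1)$, and use that $x^2e^{zx}\le(e^{(z+1)x}-1)^2$ for $x\ge0$.

{\bf (ii)} On an interval $I$ of length $l$, $\omega_l$ is the sum of three independent terms. The first is $P(\cA(I))$. The other two come from the intervals whose left or right endpoint is in $I$, and they are L\'evy processes run for a time $1$. By (i), $\E[e^{\sup_I|\omega_l|}]\lesssim1+(T/l)^{\psi(-1)}$. We conclude by Markov's inequality and a union bound.

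{\bf (iii)} Since $\psi'(1)\le1-c_0$ and $\psi''$ is uniformly bounded on $[1,2]$, there is $p\in(1,2]$ such that $\psi(p)\le(p-1)(1-c_0/2)$ for all $\psi\in\cP$. Cut $J$ into consecutive pieces of length $l$, the last one possibly shorter. Condition on the noise of the intervals of length at least $l$. The contributions of the pieces to $M_{l/2}(J)-M_l(J)$ are then centered, and those of the same parity are independent.

The inequality of von Bahr and Esseen \cite{BE65} states that $\E|\sum Z_k|^p\le2\sum\E|Z_k|^p$ for independent centered variables $Z_k$. With Jensen's inequality on each piece, it gives
\begin{equation}\label{eq:vbe}
\E|M_{l/2}(J)-M_l(J)|^p\lesssim(1+|J|/l)\,l^p\,(T/l)^{\psi(p)} .
\end{equation}
We sum the $L^p$ norms over $l,l/2,l/4,\dots$

{\bf (iv)} For $r\le\min(T,|J|)$, let $M^{<r}$ be the measure built from the intervals of length less than $r$. The bound \eqref{eq:vbe} holds for its approximations, with $T$ replaced by $r$. Summing over $l=r,r/2,\dots$, we get
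\[
\bigl\|M^{<r}(J)-|J|\bigr\|_p\lesssim|J|^{1/p}r^{1-1/p}.
\]
For small $r$, we thus have $M^{<r}(J)\ge|J|/2$ with probability close to $1$, uniformly over $\cP$. Since $M(J)\ge e^{-\sup_J|\omega_r|}M^{<r}(J)$, the claim follows from (ii).

\section{Proof of Lemma \ref{lem:entire}}

This is a classical estimate of analytic continuation. By expanding in the Legendre polynomials of $\cI$, we find $A>1$ such that every polynomial $p$ of degree less than $j$ satisfies
\[
\max_{|z|\le R_1}|p(z)|\le A^j\|p\|_{L^2(\cI)}.
\]
The functions $g$ are uniformly bounded on every disc. By Cauchy's estimates on a large disc, the Taylor polynomial $p_j$ of $g$ of degree $j-1$ satisfies $|g-p_j|\lesssim A^{-j/\varsigma}$ for $|z|\le R_1$. With $G=\|g\|_{L^2(\cI)}$, we get for all $j\geq 1$
\[
\max_{|z|\le R_1}|g(z)|\lesssim A^j\bigl(G+A^{-j/\varsigma}\bigr).
\]
If $0<G<1$, we choose $j$ such that $A^{-j/\varsigma}\asymp G$, and the right-hand side is of order $G^{1-\varsigma}$. If $G=0$, then $g=0$. If $G\ge1$, the claim follows from the uniform bound on $g$.

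\end{document}
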